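# Macroscopic thermalization and Schrödinger's cats in the Ising model with a weak finite-range perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a strictly finite-range quantum perturbation of the ferromagnetic Ising model in $d\ge2$ under which every initial state in an energy shell thermalizes macroscopically. The range depends only on the dimension, the temperature, and the precision of the measurement. The strength may be any number in $(0,1]$ and need not decrease with the system size. All finite temperatures are covered, including the critical one. In the ordered phase with plus boundary conditions, every initial state acquires the spontaneous magnetization. With free boundary conditions, every energy eigenstate in the shell is a balanced Schrödinger cat with thermal branches, and every pure initial state becomes one at typical late times. Tasaki obtained such conclusions for a random perturbation that couples all the spins at once, with no size-independent bound on its admissible strength. Our proof combines a self-stabilizing Feynman–Kitaev clock with a microcanonical Peierls argument.

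---

An isolated macroscopic system is expected to reach thermal equilibrium from any state of given energy, and to do so through local interactions. It has been difficult to prove both parts of this expectation in one model, especially when several phases compete.

Tasaki [1], using the theory of Roos, Sugimoto, Teufel, Tumulka, and Vogel [2], proved the first part for the weakly perturbed Ising model at every finite temperature. He established the macroscopic eigenstate thermalization hypothesis (ETH), thermalization of every state in a shell, and the formation of Schrödinger's cats in the ordered phase. His perturbation is a random matrix on the whole Hilbert space, and its strength is chosen after the system size. He asks whether a realistic short-range perturbation can give similar results.

In this Letter we show that a short-range perturbation can. We treat the same growing family of observables as [1], with the same error exponents up to constants. The perturbation has bounded range and fixed strength, and the shell has extensive width. The perturbation is engineered, so the question remains open for natural choices such as a transverse field.

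Among local models, equilibration of the density from every initial state is known for free fermions [2,3]; see also [4]. Our method is closest to that of Ippoliti and Long [5]. They use a periodic Feynman–Kitaev clock on a ladder to transfer the infinite-temperature eigenstates of a solvable circuit to a static Hamiltonian. Ćwikliński [6] bounds equilibration times in the sector of that model with one clock hand. That clock has frozen sectors, and these works do not treat ordered phases. Cat eigenstates are discussed in [7]. To our knowledge, neither phase selection nor cat formation from every initial state was previously proved for a finite-range Hamiltonian.

*The Ising model.*—Let $d\ge2$, $\Lambda=\{1,\dots,L\}^d$, $N=L^d$, and
$$H=-\sum_{\langle u,v\rangle}Z_uZ_v .$$
For free boundary conditions the sum runs over nearest-neighbor bonds in $\Lambda$. For plus boundary conditions it includes the bonds leaving $\Lambda$, with $Z_v=1$ outside.

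Fix $0<\beta<\infty$. Let $e_\beta\in(-d,0]$ and $m_{\rm s}$ be the energy density and magnetization of the infinite-volume plus state. We have $m_{\rm s}>0$ exactly when $\beta>\beta_{\rm c}$.

*Observables and equilibrium projections.*—We use the observables of [1]. Take an integer $g=g(L)\ge1$ with $g=o(\sqrt L)$. For nonempty $\Gamma\subset\{0,\dots,g-1\}^d$, put
$$F_\Gamma=\frac1N\sum_{u:\,u+\Gamma\subset\Lambda}\ \prod_{v\in\Gamma}Z_{u+v}.$$
A singleton gives the magnetization density $M$. Let $a^\pm_\Gamma$ be the expectations of $\prod_{v\in\Gamma}Z_v$ in the plus and minus states, which coincide for $\beta\le\beta_{\rm c}$. For a precision $0<\delta<1$, define
$$\Pi_\pm=\prod_\Gamma{\rm Proj}\big[\,|F_\Gamma-a_\Gamma^\pm|\le\delta\,\big].$$
The expectation of $\Pi_\pm$ is the probability that one joint measurement of all the $F_\Gamma$ returns the thermal values of the corresponding phase.

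*Perturbation and the thermalization theorems.*—Let $L$ be a multiple of $\ell$, and divide $\Lambda$ into $n=N/\ell^d$ cubic *blocks* of side $\ell$. We consider
$$\widetilde H=H+\lambda\sum_{i=1}^n v_i,\qquad v_i=v_i^\dagger,\quad \|v_i\|\le1,\quad 0<\lambda\le1,\tag{1}$$
where $v_i$ acts within a cube of side $9\ell$ around block $i$. No auxiliary spins are added.

The energy window is $I=[N(e_\beta-\eta),N(e_\beta+\eta)]$. The *shell* is the span of the spectral subspaces of $H$ and of $\widetilde H$ for $I$. For large $L$ it contains the canonically most probable eigenspace of $H$, on which [1] is based. We write $|\Phi(t)\rangle=e^{-i\widetilde Ht}|\Phi(0)\rangle$ and
$$\varepsilon_L=e^{-cR_L},\qquad R_L=\begin{cases}N/g^d,&\beta\le\beta_{\rm c},\\ \min\{L^{d-1},N/g^d\},&\beta>\beta_{\rm c}.\end{cases}$$
A statement holds *at typical times* if, for all sufficiently large $T$, it fails on at most a fraction $\varepsilon_L$ of $[0,T]$.

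**Theorem 1 (thermalization in the disordered phase).** Let $\beta\le\beta_{\rm c}$, with either boundary condition. There are $\ell$ and $\eta,c>0$, depending only on $d,\beta,\delta$, with the following property. For every sufficiently large multiple $L$ of $\ell$ and every $\lambda\in(0,1]$, there is a Hamiltonian (1) such that:

1. every normalized eigenstate with eigenvalue in $I$ satisfies $\langle\Psi|\Pi_+|\Psi\rangle\ge1-\varepsilon_L^2$;
2. every normalized $|\Phi(0)\rangle$ in the shell satisfies $\langle\Phi(t)|\Pi_+|\Phi(t)\rangle\ge1-\varepsilon_L$ at typical times.

**Theorem 2 (thermalization in the ordered phase).** The same holds for $\beta>\beta_{\rm c}$ with plus boundary conditions.

The $v_i$ are constructed in Sec. S3 of the Supplemental Material and do not depend on $g$. They contain a bounded number of real couplings per block. The theorems hold for almost all values of these couplings.

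*Schrödinger's cats.*—With free boundary conditions in the ordered phase, neither phase is preferred.

**Theorem 3 (formation of balanced cats).** Let $\beta>\beta_{\rm c}$ and $\delta<m_{\rm s}$, with free boundary conditions. With the same quantifiers as in Theorem 1:

1. every normalized eigenstate with eigenvalue in $I$ satisfies $|\langle\Psi|\Pi_\pm|\Psi\rangle-\frac12|\le\varepsilon_L^2$;
2. every normalized $|\Phi(0)\rangle$ in the shell satisfies $|\langle\Phi(t)|\Pi_\pm|\Phi(t)\rangle-\frac12|\le\varepsilon_L$ for both signs at typical times.

Since $\Pi_+\Pi_-=0$ and the state is pure, it is a coherent superposition of the two phases, each in macroscopic thermal equilibrium. Taking $g=1$ gives the surface exponent $L^{d-1}$ for the magnetization.

*Reduction to a clock.*—The theorems follow from three properties of our Hamiltonian. Below, $C$ denotes constants that depend only on $d$ and $\beta$. In particular, they do not depend on $\ell$.

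**Proposition 4.** The Hilbert space splits into at most $Ne^{Cn}$ *sectors*, each spanned by classical configurations and invariant under $\widetilde H$. Each sector has an energy $E$ such that $\|H-E\|,\|\widetilde H-E\|\le Cn$ on it.

Call a sector *relevant* if $|E-Ne_\beta|\le2\eta N$. Its configurations can then be written, up to phases, as $|x,p\rangle$. Here $p\in\mathbb Z_D$, and $x=(x_1,\dots,x_n)$ ranges over a product $\mathcal X$ of sets of size at most $C$. In this basis,
$$\widetilde H=\sum_x\epsilon_x|x\rangle\langle x|+\lambda'J\sum_{x\to y}\big(e^{iw\varphi}\,|y\rangle\langle x|\otimes S^{w}+{\rm h.c.}\big),\qquad \epsilon_x=\epsilon_x^0+\lambda'\sum_ih_i(x_i),\tag{2}$$
where $S|p\rangle=|p+1\rangle$ and $\lambda'$ is a fixed multiple of $\lambda$. The couplings $h_i(\cdot)\in[0,1]$, $\varphi\in[0,2\pi]$, and $J\in[\frac12,1]$ are free.

The second sum runs over the edges of a directed graph on $\mathcal X$, each carrying an integer $w$. The *winding* of a closed walk is the sum of these integers, with reversed edges counted negatively. Every $x$ lies on a closed walk of nonzero winding, and the shortest such walks have winding at most $9$ in absolute value.

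*Thermodynamic bounds.*—Let $Q=1-\Pi_+$ in Theorems 1 and 2. In Theorem 3, let $Q=1-\Pi_+-\Pi_-$ and $B=\Pi_+-\Pi_-$.

**Proposition 5.** There is $c_0>0$ such that, in every relevant sector and for every $x$, we have $Q|x,p\rangle=0$ for all but a fraction $e^{-c_0R_L}$ of the $p$.

**Proposition 6.** In the setting of Theorem 3, every relevant sector has a function $f:\mathbb Z_D\to\{0,\pm1\}$ with the following properties. For every $x$, we have $B|x,p\rangle=f(p)|x,p\rangle$ for all but a fraction $e^{-c_0R_L}$ of the $p$. Moreover,
$$|\hat f(j)|=\Big|\frac1D\sum_pf(p)e^{2\pi ijp/D}\Big|\le e^{-c_2N}\quad\text{for all }j,\tag{3}$$
with $c_2>0$ independent of $\ell$.

*Ideas of the proof.*—A sparse set of spins serves as a clock in the sense of Feynman and Kitaev [8]. The other spins are data. A move of the clock applies a local, energy-conserving permutation to the data.

The move may cost Ising energy, but the cost does not depend on the data. The Bloch reduction used in [5] therefore remains exact for every $\lambda$. One period of the clock permutes an entire energy level of the data in a single cycle. Its eigenvectors are Fourier bases of the kind used in [1], and they spread uniformly over the level.

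Three difficulties remain.

- The clock must work from every initial configuration. Local clocks usually exclude inconsistent configurations by an energy penalty [9], which cannot help here. Ours is self-stabilizing [10], and its history does not depend on the order of its moves [11].
- The clock freezes a few local variables, which act as frustrating defects. A volume-order estimate cannot exclude phase boundaries, so we prove a surface-order bound for all defects and all energies in the window.
- A cycle that visited first one phase and then the other would allow permanent oscillations. We arrange the cycle so that (3) holds.

*Discussion.*—Thermalization of every initial state, selection of a phase by the boundary, and cat formation do not require nonlocal or vanishingly weak interactions.

The result has several limitations. The perturbation is not translation invariant. It leaves a density $O(\ell^{-d})$ of local conserved quantities, which is why $\ell$ depends on $\delta$. Our clock uses the boundary of the cube, so free boundary conditions replace the periodic ones of [1], and we do not treat $d=1$. As in [1], we obtain no useful bound on the relaxation time. A weak transverse field would need other ideas, since its first-order dynamics is fragmented [12].

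## End Matter

We derive the theorems from Propositions 4–6. For large $\ell$ we have $Cn\le\eta N$, so the shell lies in the sum of the relevant sectors. Since $Q$ and $B$ are diagonal, their expectations are convex combinations over sectors. It suffices to bound time averages in one relevant sector.

*Bands and their degeneracies.*—Let $S|\psi_j\rangle=z_j|\psi_j\rangle$ with $z_j=e^{2\pi ij/D}$. On the $j$th *fiber* $\mathbb C^{\mathcal X}\otimes|\psi_j\rangle$, the operator (2) is a hopping matrix with amplitudes $\lambda'Je^{iw\theta}$, where $\theta=\varphi+2\pi j/D$.

For almost all $h$, the $\epsilon_x$ are distinct. By Rellich's theorem, the eigenvalues are analytic functions $E_x(J,\theta)$ of $J\in\mathbb R$, labeled by $E_x(0,\theta)=\epsilon_x$. For small $J$ they obey the Brillouin–Wigner equation
$$E_x=\epsilon_x+\sum(\lambda'J)^re^{iw\theta}\prod_{s=1}^{r-1}\frac1{E_x-\epsilon_{y_s}} .$$
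The sum is over closed walks $x,y_1,\dots,y_{r-1},x$ with all $y_s\ne x$, and $w$ is the winding. Each Taylor coefficient in $J$ is thus a trigonometric polynomial in $\theta$.

Take a shortest closed walk through $x$ with nonzero winding. Call its length $r_x$ and its winding $w_x$. No such walk visits $x$ in between, and the dependence on $\theta$ first appears at order $r_x$. The coefficient of $(\lambda'J)^{r_x}e^{iw_x\theta}$ is therefore the sum of $\prod_s(\epsilon_x-\epsilon_{y_s})^{-1}$ over walks of this length and winding.

This coefficient is a rational function of $h$. Some real $h$ makes $\epsilon_x$ the strict minimum, and then all the terms have the same sign. Hence the coefficient is nonzero for almost all $h$. Fix such an $h$.

Consider the finitely many possible equalities between two levels, or between two level differences, among the
$$E_{xj}=E_x(J,\varphi+2\pi j/D).$$
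For $\varphi$ outside a countable set, an equality valid for all $J$ also holds for all $\varphi$ at small $J$. Given such a $\varphi$, and for $J$ outside a finite subset of $[\frac12,1]$, an equality holds only if it holds for all $J$. Choose the couplings in this way for all sectors.

Any remaining equality can now be compared harmonic by harmonic in $\varphi$. In particular, $E_{xj}=E_{yj'}$ forces $x=y$ and $z_j^{w_x}=z_{j'}^{w_x}$. Every level of a sector thus has multiplicity at most $9$.

*Thermalization for every initial state.*—In a vector belonging to one fiber, a measurement gives a uniformly distributed $p$, independent of $x$. By Proposition 5, the expectation of $Q$ is at most $e^{-c_0R_L}$.

Any eigenvector is a sum of at most nine orthogonal vectors of this kind, so its expectation is at most nine times as large. Write a bar for the infinite-time average. Expanding an initial state in eigenspaces gives
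$$\overline{\langle Q\rangle}\le9e^{-c_0R_L}.\tag{4}$$
With $c=c_0/3$, Markov's inequality proves Theorems 1 and 2.

*Proof of Theorem 3.*—Regard $f$ as a diagonal operator. Then $|B-f|\le2Q'$, where $Q'$ projects onto the exceptional configurations in Proposition 6. The bound (4) also holds for $Q'$.

Expand the initial state as $\sum c_{xj}|\Psi_{xj}\rangle$ in fiber eigenvectors. By (3), every matrix element of $f$ in this basis has modulus at most $e^{-c_2N}$. Write $\langle f\rangle=\sum_{x,y}b_{xy}(t)$, where
$$b_{xy}(t)=\sum_{j,j'}c_{xj}^*c_{yj'}\langle\Psi_{xj}|f|\Psi_{yj'}\rangle e^{it(E_{xj}-E_{yj'})}.$$

Fix $x,y$ and put $w=w_x$. Let $a\ne0$ and $a'$ be the $w$th Fourier coefficients of $E_x$ and $E_y$ at some small $J$. Pairs $(j,j')$ with equal frequencies have equal values of
$$\zeta=az_j^w-a'z_{j'}^w .$$

If $\zeta\ne0$, then $az_j^w$ lies on two circles with different centers. This leaves at most $18$ values of $j$. For each of them the frequency leaves at most $9$ values of $j'$, so at most $162$ pairs share the frequency.

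Among the pairs with $\zeta=0$, each index has at most $9$ partners. Their total contribution to $b_{xy}$ is at most $9e^{-c_2N}$ at all times.

The Cauchy–Schwarz inequality now gives $\overline{|b_{xy}|^2}\le(162+81)e^{-2c_2N}$. Consequently
$$\overline{|\langle B\rangle|}\le18e^{-c_0R_L}+16|\mathcal X|^2e^{-c_2N}.\tag{5}$$
Since $|\mathcal X|\le e^{Cn}$ and $c_2$ does not depend on $\ell$, the last term is at most $e^{-c_2N/2}$ for large $\ell$.

Finally, $\Pi_\pm=(1-Q\pm B)/2$. Equations (4) and (5) and Markov's inequality give the dynamical claim, with $c=\frac13\min\{c_0,c_2/2\}$. Taking an eigenstate as the initial state gives the other claim. ∎

## Supplemental Material

Sections S1–S3 construct the perturbation and prove Proposition 4. Sections S4 and S5 prove Proposition 5, and Sec. S6 proves Proposition 6.

The parameters are chosen in this order: a small $\alpha$ and a large $r_0$; a coarse-graining length $K$; a small $\eta$; and a large even multiple $\ell$ of $K$. All depend only on $d,\beta,\delta$. The size $L$ is taken large last.

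### S1. Blocks, sectors, and standard cores

The *core* of a block is the concentric cube of side $\ell-2\lceil\alpha\ell\rceil$. The rest of the block is its *frame*. The $2d$ outermost layers, each of $\ell^{d-1}$ sites, are its *faces*.

In each frame, away from the faces and the core, we place a cubic *island* of side at most $C$. It contains pairwise nonadjacent *clock sites*, all of whose neighbors belong to the island. Their number is bounded and is fixed in Sec. S3. One other site of island $i$ carries the reference spin $s_i$. We call $s_i\sigma_u$ the relative spin at a site $u$ of that block.

Let $\xi$ list the relative spins at the non-clock island sites, together with the product of the spins on each face. There are at most $e^{Cn}$ such labels. Given $\xi$, a configuration consists of two independent parts:

- the relative spins at the clock sites;
- the *data* $\sigma$, the configuration obtained by resetting all clock spins to their reference spins.

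Its energy is $H(\sigma)$ plus one term for each clock site. That term lies in $4\mathbb Z\cap[-4d,4d]$ and depends only on $\xi$ and the relative clock spin.

A sector is specified by $\xi$ and $E=H(\sigma)$. Let $\Omega$ be its set of data, and put $D=|\Omega|$.

A frame configuration of the data is *allowed* if it agrees with $\xi$. Allowed frames of different blocks can be combined freely. The negative of an allowed frame is allowed, since every face has an even number of sites.

Assign each bond to the block containing its lower endpoint, or its only endpoint in $\Lambda$. The product of $\sigma_u\sigma_v$ over the bonds of a block telescopes along lattice lines to a product of face products. Thus $\xi$ fixes the parity of the number of unsatisfied bonds in each block. Let $k_i$ be the integer part of half this number. Then $E$ fixes $\sum_ik_i$, and conversely.

Put
$$q=\lfloor(d+e_\beta)\ell^d/16\rfloor,\qquad k_*=d(\ell^d+\ell^{d-1})/2 .$$
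We have $0\le k_i\le k_*$ and $7q\le k_*$. For small $\eta$, the mean of the $k_i$ in a relevant sector is close to $4q$, and in particular
$$3q\le\frac1n\sum_ik_i\le5q.\tag{S1}$$

**Lemma S1.** For small $\alpha$ and large $\ell$, and for any allowed frames, every integer value $k_i\in[q,k_*-q]$ is attained by some configuration of core $i$.

*Proof.* Start with all core spins equal to $s_i$, so that $k_i\le C\alpha\ell^d$. Flipping an isolated interior spin increases $k_i$ by $d$. Flipping an isolated adjacent pair increases it by $2d-1$.

Reserve a bounded corner of the core for $d-1$ such pairs, which adjust the residue modulo $d$. The even sublattice of the remaining interior supplies at least $(1-C\alpha)\ell^d/2$ isolated spins. This covers the stated interval. ∎

Flipping the pairs and the spins in a fixed order defines one *standard* core for each such $k_i$ and each choice of frames. Changing core $i$ does not affect any other $k_j$. A standard core never has three consecutive spins equal to $-s_i$. With free boundary conditions, global spin flip preserves every $k_i$ and maps standard cores to standard cores.

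### S2. A single cycle through an energy level

Number the blocks along a nearest-neighbor path that visits each block once. A *transfer* between consecutive blocks changes their values of $k$ by opposite amounts, by replacing both cores with standard ones.

Define the *parent* of $\sigma\in\Omega$ by the first applicable rule.

- **A.** Suppose some $k_j>6q$, and take the first such $j$. Among blocks with $k\le5q$, select the last one before $j$, or the first one after $j$ if there is none before. Transfer $q$ into it from its path neighbor on the side of $j$.
- **B.** Suppose some $k_j<2q$, and take the first such $j$. Select a block with $k\ge3q$ in the same way. Transfer $q$ from it to its path neighbor on the side of $j$.
- **C.** At the first $i$ with $k_i>2q$ and $k_{i+1}<6q$, transfer $1$ from $i$ to $i+1$.
- **D.** Replace the first nonstandard core by the standard core with the same $k$.

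The selected blocks exist by (S1), and all new values lie in the range of Lemma S1.

These rules terminate. Rule A either reduces $\sum_i(k_i-6q)_+$, or keeps this sum and $j$ fixed while bringing the selected block closer to $j$. Rule B does the same for $\sum_i(2q-k_i)_+$. Rule C increases $\sum_i ik_i$, and rule D removes a nonstandard core. No rule makes an earlier rule applicable again.

Call a configuration without a parent *normal*. Its cores are standard, and its profile is $(2q,\dots,2q,k,6q,\dots,6q)$ with $2q\le k\le6q$. This profile is determined by $E$. There is therefore exactly one normal configuration for each choice of allowed frames. The parent relation is a forest with one tree for each such choice.

We use three permutations of $\Omega$, each a product of *gates* at positions $i=1,\dots,n$, applied in that order.

**The permutation $S_0$.** Its gate at $i$ is the product of the transpositions along the forest edges that transfer between $i$ and $i+1$ or standardize core $i$. Order these by the child's spins in the two cores, multiplied by $s_i$.

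The transpositions of a tree, multiplied in any order, form one cycle, because each joins two different cycles [13]. Hence the cycles of $S_0$ are the trees. With free boundary conditions, $S_0$ commutes with global spin flip.

**The permutation $O$.** List the allowed frames of each block. On normal configurations, the gate at $i$ advances frame $i$ cyclically if every later frame is last in its list. It adjusts the cores to keep the configuration normal. Other configurations are fixed. Thus $O$ is an odometer, and forms one cycle on the normal configurations.

**The permutation $X$.** Give each frame configuration $\tau_i$ a sign $\chi_i(\tau_i)=\chi_i(-\tau_i)$, and put $\chi=\prod_i\chi_i$. These signs are arbitrary until Sec. S6. On normal configurations with $\chi=-1$, the gate at $i$ negates frame $i$ and again adjusts the cores. Other configurations are fixed. Thus $X$ is an involution.

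The permutation $XOX$ moves cyclically through one point of each cycle of $S_0$. It follows that
$$S=XOXS_0\tag{S2}$$
is a single cycle on $\Omega$.

*What a gate needs to know.* Define the *type* of block $i$ to record:

- how $k_i$ compares with $2q,3q,5q,6q$;
- whether its core is standard;
- whether its frame is last in the list;
- the sign $\chi_i$.

Every condition above is a property of the word of types with one marked position. Each is decided by a fixed finite automaton, since it involves only first or last occurrences of short patterns and one parity.

Let $\mathsf M$ be the finite monoid of state maps induced by unmarked words in the product of these automata. Let $\mathsf t_i\in\mathsf M$ be the map of the type of block $i$. The size of $\mathsf M$ is an absolute constant. Apart from nearby spins, a gate at $i$ needs only the two products
$$\mathsf t_1\cdots\mathsf t_{i-1},\qquad \mathsf t_{i+2}\cdots\mathsf t_n .\tag{S3}$$

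We must also define the gates when incorrect values are supplied for (S3). A gate then acts as if the other types formed words with those products. A rule that finds no block to select does nothing.

A gate changing frame $i$ first checks that all blocks owning a bond that touches this frame have standard cores. If they do, it restores their values of $k$ with new standard cores. Otherwise it does nothing.

For any supplied values, a gate is then a permutation of the data with these properties:

> **(G)** It preserves $\xi$, $E$, and the types of all blocks other than $i,i+1$. It reads and changes only blocks within distance $2$ of $i$.

Distances between blocks are measured in the sup norm on the block lattice.

### S3. A clock that works from every state

**Registers.** Each block has two registers $\mathsf l_i,\mathsf r_i$. A register is either off or holds an element of $\mathsf M$. An off or nonexistent register is read as the identity. Besides doing nothing, there are three kinds of instruction at block $i$:

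1. Switch $\mathsf l_i$ off, or set it to $\mathsf l_{i-1}\mathsf t_i$. Skip this unless $\mathsf l_{i+1}$ is off.
2. Switch $\mathsf r_i$ off, or set it to $\mathsf t_i\mathsf r_{i+1}$. Skip this unless $\mathsf r_{i-1}$ is off.
3. Apply a gate at $i$, using $\mathsf l_{i-1},\mathsf r_{i+2}$ for (S3). Skip this unless all registers of $i$ and $i+1$ are off.

The *program* first clears all registers, taking $\mathsf l$ in decreasing order and $\mathsf r$ in increasing order. It then makes one pass for each of the four factors in (S2).

A pass begins by setting $\mathsf r_n,\dots,\mathsf r_3$. For $i=1,\dots,n$, it then applies the gate at $i$, sets $\mathsf l_i$, and switches off $\mathsf r_{i+2}$. It ends by clearing the registers.

From any register contents, the program applies $S$ and ends with all registers off. Insert idle instructions so that it starts at block $1$ and consecutive instructions lie in equal or adjacent blocks. Each block hosts at most $C$ instructions, and their total number $T_0$ satisfies $n\le T_0\le Cn$.

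**Control bits.** Let $b$ be the least integer with $T_*:=2^b\ge2(T_0+b+1)$. Place counter stages $1,\dots,b$ in blocks $b,\dots,1$. Place stage $b+s$ at the block of instruction $s$.

Each stage has a pulse bit $y_s$, and each counter stage has a further bit $o_s$. With $y_0=1$, the updates are
$$(o_s,y_s)\leftarrow(o_s\oplus y_{s-1},\,o_sy_{s-1})\quad(s\le b),\qquad y_s\leftarrow y_{s-1}\quad(s>b).$$
A stage $s>b$ that reads $y_{s-1}=1$ triggers its instruction. To *update a block*, update all its stages simultaneously and execute the first triggered instruction, if any.

**Encoding.** The registers and control bits of a block form its *memory*, which has at most $C$ states. The energy of $b_0$ clock spins takes at most $2db_0+1$ values. For a large constant $b_0$ we can therefore encode all memory states in relative clock configurations of one common energy. The encoding depends only on the local part of $\xi$.

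Any other configuration of these spins is read as having all bits zero and both registers off. It is overwritten by a valid code when the block is updated.

**Tokens.** Give the blocks coordinates in $\{0,\dots,L/\ell-1\}^d$, and let $\prec$ be their lexicographic order. The origin is the *root*. The *predecessor* of any other block is obtained by decreasing its first nonzero coordinate by one. This defines a tree.

One more clock spin in each non-root block records whether the block holds a token. The root always holds one. Call two distinct blocks *close* if their distance is at most $4$.

A block $i$ is *enabled* if it holds a token and no close block $j\succ i$ does. *Firing* an enabled block updates it, removes its token unless it is the root, and gives a token to each of its successors in the tree.

**Lemma S2.** If two distinct blocks are enabled, firing either one leaves the other enabled, and the two firings commute.

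*Proof.* The two blocks $i,i'$ are not close, since otherwise the earlier one would not be enabled.

Suppose $j\succ i$ is close to $i$, and let its first nonzero coordinate be the $a$th. The earlier coordinates of $i$ also vanish, so $0\le j_a-i_a\le4$. The predecessor of $j$ is therefore equal or close to $i$. It cannot be $i'$, so firing $i'$ does not disable $i$.

By (G), the firings read and write disjoint neighborhoods of radius $2$, apart from the enabling conditions. Hence they commute. ∎

**Separating the clock from the data.** Register values depend on the data, so we change variables. Identify the set $\mathsf M$ with a cyclic group. Replace each register that is on by its *error*,
$$\mathsf l_i-\mathsf l_{i-1}\mathsf t_i\qquad\text{or}\qquad \mathsf r_i-\mathsf t_i\mathsf r_{i+1}.$$
Let $x_i$ consist of the token bit and the memory in these variables. An invalid code is retained as it is. For fixed data this change is triangular, hence bijective. Each $x_i$ is a local function of the spins.

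Setting a register gives it error zero. The conditions in instructions 1 and 2 ensure that no other error changes. By (G) and the condition in instruction 3, a gate changes no error.

Consequently a firing has the form
$$(x,\sigma)\longmapsto(y,\pi\sigma),\tag{S4}$$
where $y$ and the enabling condition depend only on $x$. The map $\pi$ is a permutation of $\Omega$. Indeed, the register values it uses depend only on $x$ and on types that it preserves. The common encoding energy also ensures that $H$ is a function $\epsilon_x^0$ of $x$ within a sector.

**The perturbation.** Let $T_i$ map a classical configuration to the result of firing $i$, and annihilate it if $i$ is not enabled. Given the old memory spins of block $i$, a firing is invertible. Hence $\|T_i\|\le C$. Set
$$v_i=C_0^{-1}\big[h_i(x_i)+J(e^{i\varphi_i}T_i+{\rm h.c.})\big],$$
where $\varphi_i=\varphi/T_*$ at the root and $\varphi_i=0$ elsewhere. The constant $C_0$ makes $\|v_i\|\le1$, and $\lambda'=\lambda/C_0$. This operator has the range claimed in (1) and preserves the sectors.

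**Proof of Proposition 4.** The counting and norm bounds follow from Sec. S1. Label each edge (S4) by $(\pi,\iota)\in{\rm Sym}(\Omega)\times\mathbb Z$, where $\iota=1$ for a root firing and $\iota=0$ otherwise.

Give each non-root token a weight equal to the size of its subtree. Every non-root firing lowers the total weight by one, and the last non-root token in the order $\prec$ can always fire. Non-root firings thus lead from $x$ to a state $\bar x$ without non-root tokens in at most $n^2$ steps. By Lemma S2 and induction on the weight, neither $\bar x$ nor the product of labels depends on the order.

A *sweep* is a root firing at such a state, followed by this relaxation. It fires each block once, in an order that we may fix independently of the memories. In successive sweeps, each stage reads each successive value of the preceding pulse bit exactly once.

By induction, after $s+1$ sweeps the bit $y_s$ is periodic with one pulse per $2^{\min(s,b)}$ sweeps. Once all stages have settled, the program runs without interference once every $T_*$ sweeps. Each run lasts at most $T_0$ sweeps.

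The phase of the last counter stage determines all control bits, and each run clears the registers. The sweep map therefore has a unique cycle. Let $x_0$ be its state just after a run. The cycle based at $x_0$ has label $(S,T_*)$. Every $x$ reaches $x_0$ in at most $n^2+3T_*n\le4T_*n$ firings.

For a non-root edge $x\to y$, we have $\bar x=\bar y$ with consistent labels. For a root edge, Lemma S2 lets us commute the root firing past the relaxation of $x$. That edge then corresponds to the sweep from $\bar x$ to $\bar y$.

The graph of sweeps is one cycle with trees attached. Thus every closed walk at $x_0$ has label $(S^w,wT_*)$ for some integer $w$.

Let $(W_x^{-1},\iota_x)$ be the label of the above path from $x$ to $x_0$. Each edge satisfies
$$W_y^{-1}\pi W_x=S^w,\qquad \iota+\iota_y-\iota_x=wT_* .$$
For any fixed $\sigma_0\in\Omega$, the basis
$$|x,p\rangle=e^{-i\varphi\iota_x/T_*}\,|x,W_xS^p\sigma_0\rangle\tag{S5}$$
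therefore gives (2).

Along a closed walk, the balance of tokens forces each block to have the same net number of firings as its predecessor. Winding $w$ thus requires length at least $|w|T_*n$. Going from $x$ to $x_0$, around the cycle, and back gives winding one and length at most $9T_*n$. This proves the last assertion. ∎

### S4. Phase alignment under symmetric tilts

Let $\mu$ be the finite-volume Gibbs measure of $H$, and assume $\beta>\beta_{\rm c}$. Divide $\Lambda$ into *boxes* of side $K$, and put $m=L/K$.

Call a function $G$ *$A$-stable* if
$$|G(\sigma)-G(\sigma')|\le Aj$$
whenever the bond variables $\sigma_u\sigma_v$ of the two configurations agree on all bonds not touching some set of $j$ boxes. Exterior spins are $+1$ in the plus case.

**Lemma S3.** Given $A,a>0$, there are $K$ and $c'>0$ such that, for large $L$ and every $A$-stable $G$, the probability measure proportional to $e^G\mu$ gives probability at most $e^{-c'L^{d-1}}$ to
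$$M<m_{\rm s}-a\quad\text{(plus)},\qquad |M|<m_{\rm s}-a\quad\text{(free)}.$$

We use two published inputs.

*Coarse graining.* Fix $\epsilon>0$. In the Fortuin–Kasteleyn (FK) representation, call a cube of side $K$ or $3K$ *regular* if its internal open bonds have exactly one cluster of diameter at least $\sqrt K$, and this cluster touches every face and has density within $\epsilon$ of $m_{\rm s}$. Uniformly in the boundary wiring, a cube fails to be regular with probability at most $p_K$, where $p_K\to0$. This is due to Pisztora [14] for $d\ge3$, with its hypotheses verified for all $\beta>\beta_{\rm c}$ in [15], and to Couronné and Messikh [16] for $d=2$.

*Boundary connectivity* [17]. Suppose the cycle space of a graph is generated by triangles. If $Y$ is connected and $\mathcal O$ is a component of its complement, then the vertices of $\mathcal O$ adjacent to $Y$ form a connected set. We apply this to the boxes with sup-norm adjacency. It also applies after adding one vertex adjacent to all boundary boxes.

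*Proof of Lemma S3.* Take $\epsilon=a/8$. In the plus case, enlarge $\Lambda$ by one wired layer of plus spins, counted with the nearest boxes when following paths.

For each box choose a cube of side $3K$ inside the system that contains all sites within distance $K$ of the box. It meets only boxes within distance $2$. Call the box *good* if both it and this cube are regular, and *bad* otherwise. The large clusters of adjacent good boxes are connected. In the plus case, the large cluster of a good boundary box is connected to the exterior.

The tilted FK measure has weight proportional to $\mathsf w(\omega)=\mathbb E[e^G\mid\omega]$ with respect to the original one. The expectation is over the cluster colors.

*Step 1: screening.* Let $\gamma$ be a set of boxes connected by steps of length at most $9$. Write $\gamma^r$ for its $r$-neighborhood, so that $\gamma^4$ is connected. Let $U$ be the set of bonds in the enlarged cubes of $\gamma$.

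Suppose all boxes at distance $5$ from $\gamma$ are good. This event does not depend on the bonds in $U$. We claim that changing $\omega$ on $U$ changes $\mathsf w$ by a factor at most $e^{11^dA|\gamma|}$.

Let $\mathcal O$ be a component of the complement of $\gamma^4$. Its *rim*, the boxes at distance $5$, is connected. The large clusters of the rim therefore join, without using $U$, into one cluster $\mathcal C_{\mathcal O}$.

An open path from $\mathcal O\setminus\gamma^5$ to $\gamma^4$ crosses the rim. It has a piece of diameter at least $K-1$ in the enlarged cube of a rim box, so it joins $\mathcal C_{\mathcal O}$ before using $U$. Hence each site of $\mathcal O\setminus\gamma^5$ is either joined to $\mathcal C_{\mathcal O}$ off $U$, or belongs to a cluster that avoids $\gamma^4$.

Clusters of the second kind do not depend on the bonds in $U$, and they are colored independently. Merging different $\mathcal C_{\mathcal O}$ does not affect the joint law of their colors relative to these clusters. In the free case, the law of all bond variables not touching $\gamma^5$ is therefore independent of $\omega|_U$.

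In the plus case we must also check the connection of $\mathcal C_{\mathcal O}$ to the exterior when $\mathcal O$ contains a boundary box. If the rim contains a boundary box, that connection is always present. Otherwise $\mathcal O\setminus\gamma^5$ contains all boundary boxes, because they form a connected set. The preceding path argument then shows that the connection does not depend on $\omega|_U$. The same conclusion follows.

Stability and $|\gamma^5|\le11^d|\gamma|$ prove the claim.

*Step 2: a Peierls bound.* Decompose the bad boxes into components using steps of length at most $9$. The rim events of one component do not involve the set $U$ of any other, so Step 1 can be applied successively.

For specified components $\gamma_1,\dots,\gamma_r$, condition on all bonds outside their sets $U$. At least a fraction $5^{-d}$ of their boxes have disjoint enlarged cubes. Under the tilted measure we obtain
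$${\rm Prob}(\gamma_1,\dots,\gamma_r\text{ are components})\le\zeta_K^{\sum_s|\gamma_s|},\qquad \zeta_K=e^{11^dA}(2p_K)^{5^{-d}}\to0.\tag{S6}$$

*Step 3: enclosed volume.* Define the hull of $\gamma$ as follows. In the free case it is the complement of the largest component of the complement of $\gamma$. In the plus case it is the complement of those components that contain boundary boxes.

The isoperimetric inequality in a grid [18] bounds its size by $C|\gamma|^{d/(d-1)}$. As the size is also at most $m^d$, it is bounded by both $Cm|\gamma|$ and $C|\gamma|^2$.

Let $Y$ be the sum of the hull sizes of all bad components. There are at most $m^dC^s$ possible components of size $s$. Expanding a product over components and using (S6) gives
$$\mathbb E\,e^{Y/m}\le\exp\Big[\sum_\gamma\zeta_K^{|\gamma|}\big(e^{|{\rm hull}\,\gamma|/m}-1\big)\Big]\le e^{C\zeta_Km^{d-1}}$$
for large $K$. Thus $Y\le\epsilon m^d$, except with probability $e^{-\epsilon m^{d-1}/2}$.

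Any two boxes outside all hulls are joined by good boxes. To see this, take a path between them and divert it around each connected bad set that it meets, along that set's connected boundary. In the plus case, the added vertex shows in the same way that each such box is joined to a good boundary box. The large clusters of all these boxes therefore have one color, which is plus in the plus case.

*Step 4: the remaining spins.* Call a cluster *small* if it has diameter below $\sqrt K$ and avoids the exterior. Apart from the hulls and $CN/\sqrt K$ sites near the faces of boxes, every site lies in one of the preceding large clusters or in a small cluster.

Without the tilt, Hoeffding's inequality bounds the total spin of the small clusters by $\epsilon N$, except with probability $2e^{-\epsilon^2N/(CK^{d/2})}$. The tilt multiplies probabilities by at most $e^{AN/K^d}$. For large $K$ this probability remains exponentially small in $N$. Adding the contributions proves the lemma. ∎

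### S5. The thermodynamic bound in every sector

Fix a relevant sector. On each block face, choose a site belonging to no other face. For arbitrary $\sigma\in\{\pm1\}^\Lambda$, define $\hat\sigma$ by overwriting these sites and the islands, except their reference spins, so as to obtain data with label $\xi$.

This map changes at most $Cn$ spins and has fibers of equal size. Put
$$\hat H(\sigma)=H(\hat\sigma),\qquad \hat\mu\propto e^{-\beta\hat H},\qquad \nu\propto e^{-\kappa|\hat H-E|}\hat\mu,\qquad \kappa=K^{-d},$$
taking $K=1$ if $\beta\le\beta_{\rm c}$. Then $\hat\mu\le e^{Cn}\mu$. Conditioning either $\hat\mu$ or $\nu$ on $\hat H=E$ makes $\hat\sigma$ uniform on $\Omega$.

**Lemma S4.** For small $\eta$ and large $\ell$,
$$\hat\mu(\hat H=E)\ge e^{-4\eta N},\qquad \nu(\hat H=E)\ge\frac1{CN}.\tag{S7}$$

*Proof.* Every translation-invariant Ising Gibbs state is a mixture of the plus and minus states [15,19]. The pressure is therefore differentiable in the direction of every even local function [20]. By the exponential Markov inequality, the spatial average of such a function concentrates under $\mu$, with probability of any fixed deviation exponentially small in $N$. This remains true under $\hat\mu$ for large $\ell$.

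Let $N_\pm$ count the sites, at distance at least $2$ from faces and islands, whose flip changes $H$ by $\pm4$. Such a flip changes $\hat H$ equally. Counting flips in both directions, as in the broad-histogram relation [21], gives
$$\hat\mu\big(N_+1_{\hat H=E'}\big)=e^{4\beta}\hat\mu\big(N_-1_{\hat H=E'+4}\big).$$

Up to $O(1/\ell)$, the densities $N_\pm/N$ concentrate at values $\rho_+=e^{4\beta}\rho_->0$. Write $P(E')=\hat\mu(\hat H=E')$. Choosing the tolerance small compared with $\kappa$, we get
$$P(E'\pm4)\ge e^{-4\kappa}P(E')-Ce^{-c_1N},$$
where $c_1>0$ is independent of $\eta$ and of large $\ell$.

All values of $\hat H$ are congruent modulo $4$. Iteration therefore gives
$$P(E)\ge e^{-\kappa|E-E'|}P(E')-CNe^{-c_1N}\quad\text{for all }E'.\tag{S8}$$
By concentration of the energy, some $E'$ within $\eta N$ of $Ne_\beta$ has $P(E')\ge1/(CN)$. If $5\eta<c_1$, this proves the first bound.

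Equation (S8) then gives $e^{-\kappa|E-E'|}P(E')\le2P(E)$ for every $E'$. Summing proves the second bound. ∎

We now prove Proposition 5. Fix $x$. By (S5), a uniform $p$ corresponds to uniform data. The full configuration $(x,\hat\sigma)$ differs from $\sigma$ at no more than $Cn$ sites.

**Products of bounded order.** We use the following estimate from [1]. Given $r_0$ and $\delta$, there are $a,c'>0$ such that, uniformly in $|\Gamma|\le r_0$,
$$\mu\big(\pm M\ge m_{\rm s}-a,\ |F_\Gamma-a^\pm_\Gamma|>\delta/2\big)\le e^{-c'N}.\tag{S9}$$
For $\beta>\beta_{\rm c}$ this is shown in the proof of Lemma S2 there, and we may take $a\le m_{\rm s}/4$. For $\beta\le\beta_{\rm c}$ it holds without the condition on $M$, by Sec. S3 there.

Those estimates are stated on the torus. Changing the boundary condition costs a factor $e^{CL^{d-1}}$ and changes $F_\Gamma$ by $O(g/L)$, so they apply here.

By (S7), the bound (S9) survives conditioning $\hat\mu$ on $\hat H=E$ when $\eta$ is small and $\ell$ is large. There are only polynomially many such $\Gamma$. Passing to $(x,\hat\sigma)$ changes each $F_\Gamma$ by at most $Cr_0/\ell^d<\delta/2$.

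**The phase.** For $\beta>\beta_{\rm c}$, we must still verify the condition on $M$. We have $\nu\propto e^G\mu$ with
$$G=-\beta(\hat H-H)-\kappa|\hat H-E|.$$
At each of the boundedly many overwritten sites of a block, $\hat\sigma_u\sigma_u$ is determined by the bond variables in that block. Changing the bonds touching $j$ boxes therefore changes $\hat H-H$ by at most $Cj$, and $\hat H$ by at most $CK^dj$.

Thus $G$ is $A$-stable with $A$ independent of $K$ and $\ell$. Choose $K$ by Lemma S3. By (S7), the condition on $M$ fails in the conditioned measure with probability at most $CNe^{-c'L^{d-1}}$. In particular, after reducing $c'$,
$$\text{the fraction of data with }|M|\le m_{\rm s}/2\text{ is at most }e^{-c'L^{d-1}}.\tag{S10}$$

**Products of high order.** Let $r=|\Gamma|>r_0$. Conditioning on a sublattice gives $|a_\Gamma^\pm|\le(\tanh2d\beta)^{r/2}\le\delta/2$ for large $r_0$. It suffices to show $|F_\Gamma|\le\delta/2$ with high probability.

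We adapt the conditioning argument of [1] so that it preserves the sector and the clock. We use the read-$r$ inequality [22]. If at most $N$ indicators or signs are functions of independent inputs, with each input used by at most $r$ of them, then their sum deviates from its mean by more than $tN$ with probability at most $2e^{-t^2N/(2r)}$.

Call $u$ a *candidate* if the cube of side $7$ centered at $u$ lies in a core. Call a candidate *free* if, for $0<|v|_\infty\le3$, the spin $\sigma_{u+v}$ equals the sign of the first nonzero coordinate of $v$.

Flipping a free spin costs no energy. Its core is nonstandard before and after the flip, since it contains three consecutive spins of each sign. The flip thus preserves all types, and at fixed $x$ it changes no clock spin.

Color sites by their coordinates modulo $7$. Under the uniform measure on $\Omega$, the free spins of one color are independent fair signs, given their positions and all other spins.

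Noncandidates form a fraction at most $C\alpha$ of the sites. For small $\alpha$, all but $\delta N/8$ translates of $\Gamma$ therefore contain at least $r/2$ candidates. Assign each of these translates a color in which it has at least $r/(2\cdot7^d)$ candidates.

Flipping a spin off the faces and islands changes $\log\nu$ by at most $4d(\beta+1)$. Under $\nu$, the free sites of one color consequently dominate independent choices of candidates with a probability $p_0(d,\beta)>0$. Choose $r_0$ so that
$$(1-p_0)^{r_0/(2\cdot7^d)}\le\delta/(16\cdot7^d).$$

Apply the read-$r$ inequality to those independent choices, and then use (S7). For each color, at most $\delta N/(8\cdot7^d)$ of its assigned translates lack a free site of that color, except with probability $CNe^{-c'N/r}$.

The products on the other assigned translates have conditional mean zero. A second application of the inequality bounds their sum by $\delta N/(8\cdot7^d)$, with an error of the same form. Summing over colors gives $|F_\Gamma|\le3\delta/8$.

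Finally, there are at most $2^{g^d}$ supports, $r\le g^d$, and $g^{2d}=o(N)$. The union bound is at most $e^{-c''N/g^d}$. Together with the two preceding estimates, this proves Proposition 5. ∎

### S6. Signs along the cycle

We prove Proposition 6, with free boundary conditions. Put $f(p)={\rm sgn}\,M(S^p\sigma_0)$.

**Comparison with $B$.** The permutation $W_x^{-1}$ is a product of at most $4T_*n\le Cn^2$ permutations, each changing at most $C\ell^d$ spins. For uniform data, every intermediate configuration is uniform.

By (S10), all these configurations have $|M|>m_{\rm s}/2$, except with probability $Cn^2e^{-c'L^{d-1}}$. The sign of $M$ then cannot change along the way, so ${\rm sgn}\,M(W_xS^p\sigma_0)=f(p)$.

For large $\ell$, the clock spins change $M$ by less than $m_{\rm s}-\delta$. Whenever $Q=0$, the value of $B$ therefore equals the sign of the magnetization of the data. Proposition 5 gives the first assertion, after reducing $c_0$.

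**Fourier coefficients.** Let $\bar X$ flip all spins when $\chi=-1$ and do nothing otherwise. It commutes with $S_0$ and agrees with $X$ on normal configurations. Therefore
$$S=\bar XS'\bar X,\qquad S'=OS_0,$$
where the cycle $S'$ does not depend on the signs $\chi_i$. Enumerate it as $\sigma'_p$ and choose $\sigma_0=\bar X\sigma'_0$. Then $f(p)=\chi(\sigma'_p)\,{\rm sgn}\,M(\sigma'_p)$.

Let $\tau$ range over choices of frames, each taken up to sign. Let $\rho_\tau$ be the fraction of $\Omega$ in that class. We can write
$$\hat f(j)=\sum_\tau\Big(\prod_i\chi_i(\tau_i)\Big)z_\tau(j),$$
where $z_\tau$ is the Fourier transform of ${\rm sgn}\,M(\sigma'_p)$ restricted to the class $\tau$. We have $|z_\tau(j)|\le\rho_\tau$, and Parseval's identity gives $\sum_{j,\tau}|z_\tau(j)|^2\le1$.

The frames contain at least $\alpha N$ sites off the faces and islands. The single-flip bound on $\nu$ and (S7) imply
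$$\max_\tau\rho_\tau\le CN2^ne^{-c_3N},$$
where $c_3>0$ depends only on $d,\beta,\alpha$.

Choose the signs $\chi_i(\tau_i)$ independently and uniformly. For independent signs $\chi_s$ and complex numbers $z_s$,
$$\mathbb E\Big|\sum_s\chi_sz_s\Big|^4\le3\Big(\sum_s|z_s|^2\Big)^2 .$$
Apply this one block at a time, using Minkowski's inequality. We obtain
$$\mathbb E\sum_j|\hat f(j)|^4\le3^n\sum_j\Big(\sum_\tau|z_\tau(j)|^2\Big)^2\le3^n\max_\tau\rho_\tau .$$

Sum over the at most $Ne^{Cn}$ relevant sectors. For large $\ell$ the result is at most $e^{-c_3N/2}$. One choice of the signs therefore gives (3) in all relevant sectors at once, with $c_2=c_3/8$. ∎
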